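# Reflexivity on Fock spaces, one shift at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebra $F^\infty$, acting on the full Fock space with $n$ generators, is a non-commutative version of $H^\infty$. Arias and Popescu proved that all of its strongly closed unital subalgebras are reflexive. We give a short proof of this theorem from the definitions, using a geometric series and one explicitly constructed vector. The proof covers every $n\ge1$, so it includes Sarason's theorem, and it applies to subspaces as well as subalgebras.

## 0. Introduction

On the Hardy space $H^2$ of the disk, the operators commuting with the shift are the multiplications by functions in $H^\infty$. Sarason [S] proved that every weakly closed unital subalgebra $\mathcal U$ of this algebra is *reflexive*: an operator that preserves all the closed invariant subspaces of $\mathcal U$ belongs to $\mathcal U$.

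For $n$ non-commuting variables, the roles of $H^2$ and $H^\infty$ are played by the full Fock space $\mathcal F^2(\mathcal H_n)$ and Popescu's algebra $F^\infty$ [Po1]. Arias and Popescu [AP, Theorems 4.1 and 4.2] extended Sarason's theorem to this setting. They first prove that $F^\infty$ is reflexive, by testing an operator against several families of inner functions; this step needs $n\ge2$. They then reach the subalgebras through a Wold decomposition of the cyclic subspaces of ampliations.

Other proofs have appeared since. For $n\ge2$, Davidson and Pitts [DP] and Bercovici [B] prove the stronger property of hyper-reflexivity. Kribs and Power [KP, Theorem 7.1] give an elementary proof that the whole algebra is reflexive, in the setting of directed graphs, using invariant subspaces that come from right multiplications. Bickerton and Kakariadis [BK] give a direct proof using the gauge action and an induction on the length of words. A short argument of Kribs [K] is discussed in Example 1 below. The usual way to pass from the whole algebra to its subalgebras is to factor linear functionals (property $\mathbb A_1$) and apply the results of [LS] or [HN].

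Our simplification is to treat the variables separately. The algebra $F^\infty$ is the commutant of the right creation operators $R_1,\dots,R_n$, and each $R_i$ is an ordinary unilateral shift. If $T$ preserves the invariant subspaces of $F^\infty$, then $TR_i-R_iT$ maps into the closed range of $R_i-t$ for every $t\in(-1,1)$. These ranges have zero intersection, so $T$ commutes with $R_i$. No relation between different $R_i$ enters this step. To reach the subalgebras we write down one vector that controls any finitely many given vectors.

The ingredients are old. For a single shift, the first step is the classical argument with eigenvectors of the adjoint, as in [S], and the reflexivity of the commutant of a shift of any multiplicity is well known (see, for instance, [AKT]). Geometric series like ours occur in [AP, Lemma 3.2], where they remove a rank-one remainder at the end of the proof. For $n\ge2$, the vector in the second step is built with the orthogonal-range device of [DP] and [B]. For $n=1$ we use a conjugate function in place of the customary outer function. What we have not found in the literature is the observation that the one-variable argument, applied to each $R_i$ in turn, proves the reflexivity of $F^\infty$ outright.

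Section 1 contains the definitions and Section 2 the proof, which uses no result from the papers above. Sections 3 and 4 are not needed for the proof. They contain two examples and a question.

## 1. Preliminaries

Fix $n\ge1$. The full Fock space $\mathcal F^2=\mathcal F^2(\mathcal H_n)$ has the orthonormal basis
$$e_f=e_{f(1)}\otimes\cdots\otimes e_{f(k)},$$
indexed by the words $f$ in the letters $1,\dots,n$. The empty word gives $e_0=1$. Let $\mathcal P$ be the linear span of this basis. The left and right creation operators are the isometries
$$S_ix=e_i\otimes x,\qquad R_ix=x\otimes e_i\qquad(1\le i\le n).$$

By definition, $\varphi\in\mathcal F^2$ belongs to $F^\infty$ if the map $p\mapsto\varphi\otimes p$ is bounded on $\mathcal P$ for the norm of $\mathcal F^2$. Its continuous extension is denoted by $\varphi(S_1,\dots,S_n)$. Put
$$\mathcal L=\{\varphi(S_1,\dots,S_n):\varphi\in F^\infty\}.$$
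When $n=1$, writing $z^k$ for $e_1^{\otimes k}$ identifies $\mathcal F^2$ with $H^2$, and $\varphi(S_1)$ with multiplication by $\varphi$.

For a set $\mathcal U$ of operators, $\operatorname{Lat}\mathcal U$ is the family of closed subspaces invariant under $\mathcal U$. The operators preserving all of these form $\operatorname{Alg}\operatorname{Lat}\mathcal U$. Thus $\mathcal U$ is reflexive when $\mathcal U=\operatorname{Alg}\operatorname{Lat}\mathcal U$.

The following fact is standard (see [Po2], [DP]).

**Lemma 1.1.** *$\mathcal L$ is the commutant of $\{R_1,\dots,R_n\}$. In particular, it is a weakly closed unital algebra.*

**Proof.** The identity $\varphi\otimes(p\otimes e_i)=(\varphi\otimes p)\otimes e_i$ shows that the elements of $\mathcal L$ commute with each $R_i$. Conversely, let $T$ commute with each $R_i$, and put $\varphi=Te_0$. Then $Te_f=\varphi\otimes e_f$ for every word $f$, so $Tp=\varphi\otimes p$ on $\mathcal P$. Since $T$ is bounded, $\varphi\in F^\infty$ and $T=\varphi(S_1,\dots,S_n)$. ∎

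## 2. Reflexivity results

We will prove the following two theorems. The second is the theorem of Arias and Popescu.

**Theorem 2.1.** *Let $\mathcal U$ be a linear subspace of $\mathcal L$, and let $T\in B(\mathcal F^2)$ satisfy $Tx\in\overline{\mathcal Ux}$ for every $x\in\mathcal F^2$. Then $T$ is in the strong closure of $\mathcal U$.*

**Theorem 2.2.** *Every strongly closed subalgebra of $\mathcal L$ containing the identity is reflexive. In particular, this holds for $\mathcal L$ and for all its weakly closed unital subalgebras.*

We need two lemmas.

**Lemma 2.3.** *If $T\in\operatorname{Alg}\operatorname{Lat}\mathcal L$, then $T\in\mathcal L$.*

**Proof.** Fix $i$ and write $R=R_i$. By Lemma 1.1 it suffices to show that $C=TR-RT$ is zero.

For $-1<t<1$, let $\mathcal M_t$ be the closure of the range of $R-t$. Since $\mathcal L$ commutes with $R$, this subspace is invariant under $\mathcal L$, and hence under $T$. So for every $y\in\mathcal F^2$,
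$$Cy=T(R-t)y-(R-t)Ty\in\mathcal M_t. \tag{1}$$

Let $f$ be a word, possibly empty, that does not end in $i$. Then $R^*e_f=0$, so the vector $h_t=\sum_{k\ge0}t^kR^ke_f$ satisfies $R^*h_t=th_t$. This means that $h_t\perp\mathcal M_t$, and (1) gives
$$0=\langle Cy,h_t\rangle=\sum_{k\ge0}t^k\langle Cy,R^ke_f\rangle\qquad(-1<t<1).$$
All the coefficients of this power series must vanish. Every basis vector has the form $R^ke_f$ for such an $f$, so $Cy=0$. ∎

**Lemma 2.4.** *Given $x_1,\dots,x_m\in\mathcal F^2$, there is $x\in\mathcal F^2$ such that*
$$\|Ax_j\|\le\|Ax\|\qquad\text{for all } A\in\mathcal L \text{ and } j\le m. \tag{2}$$

**Proof.** If $n\ge2$, take $x=\sum_{j=1}^mR_1^jR_2x_j$. The isometry $R_1^jR_2$ appends to each word the letter $2$ followed by $j$ ones, so these isometries have pairwise orthogonal ranges. They commute with $A$. Hence $\|Ax\|^2=\sum_j\|Ax_j\|^2$.

If $n=1$, let $u=|x_1|+\dots+|x_m|$, a real function in $L^2$ of the circle, and take
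$$x=\hat u(0)+2\sum_{k\ge1}\hat u(k)z^k\in H^2 .$$
Then $|x|\ge\operatorname{Re}x=u\ge|x_j|$ almost everywhere. Since $A$ is multiplication by a function, (2) follows. ∎

**Proof of Theorem 2.1.** If $\mathcal M\in\operatorname{Lat}\mathcal L$ and $y\in\mathcal M$, then $Ty\in\overline{\mathcal Uy}\subset\mathcal M$. So $T\in\mathcal L$ by Lemma 2.3.

Given $x_1,\dots,x_m$ and $\varepsilon>0$, take $x$ from Lemma 2.4. By hypothesis there is $A\in\mathcal U$ with $\|(T-A)x\|<\varepsilon$. Since $T-A\in\mathcal L$, inequality (2) gives $\|(T-A)x_j\|<\varepsilon$ for all $j\le m$. Thus every strong neighborhood of $T$ meets $\mathcal U$. ∎

**Proof of Theorem 2.2.** Let $\mathcal U$ be the subalgebra and let $T\in\operatorname{Alg}\operatorname{Lat}\mathcal U$. For each $x$, the subspace $\overline{\mathcal Ux}$ is invariant under $\mathcal U$ and contains $x$, so it contains $Tx$. By Theorem 2.1, $T\in\mathcal U$. ∎

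The other reflexivity statements of [AP] follow at once.

**Corollary 2.5.** *If $\mathcal A$ is any subset of $\mathcal L$ and $\operatorname{Lat}\mathcal A\subset\operatorname{Lat}T$, then $T$ belongs to the strongly closed algebra generated by $\mathcal A$ and the identity.*

**Proof.** That algebra lies in $\mathcal L$ and has the same invariant subspaces as $\mathcal A$. Apply Theorem 2.2. ∎

**Corollary 2.6.** *Every strongly closed unital algebra of operators commuting with $S_1,\dots,S_n$ is reflexive.*

**Proof.** The unitary $U$ that reverses words satisfies $US_iU^*=R_i$. By Lemma 1.1 it carries the given algebra onto a strongly closed unital subalgebra of $\mathcal L$. ∎

**Remark.** The finiteness of $n$ was not used, so the same proofs apply to countably many generators.

## 3. Examples

Let $n\ge2$. Lemma 2.3 uses only the subspaces $\mathcal M_{i,t}=\overline{(R_i-t)\mathcal F^2}$. The first example shows that another natural family would not suffice.

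**Example 1.** The joint eigenvectors of $S_1^*,\dots,S_n^*$ are the multiples of
$$z_\lambda=\sum_f\lambda_fe_f,\qquad \lambda_f=\lambda_{f(1)}\cdots\lambda_{f(k)},$$
for $\lambda$ in the open unit ball of $\mathbb C^n$. As noted in [AP, Example 8], each of them is orthogonal to $\psi=e_1\otimes e_2-e_2\otimes e_1$. Define $Tx=\langle x,e_0\rangle\psi$. Then $T$ preserves every $[z_\lambda]^\perp$ and every $\mathcal F^2\otimes e_f$. But $TR_1e_0=0\ne R_1Te_0$, so $T\notin\mathcal L$.

The proof of Theorem 3.1 in the arXiv version of [K] tests an operator only on these two families of subspaces. It therefore needs a further argument when $n\ge2$, because the monomials $\lambda_f$ do not record the order of the letters. The vectors $h_t$ of Lemma 2.3 avoid this difficulty, since each power of $t$ belongs to exactly one word.

The second example shows a limit of our method: the subspaces $\mathcal M_{i,t}$ do not yield the distance estimates of [DP] and [B].

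**Example 2.** Let $r(f)$ be the number of maximal blocks of equal letters in $f$, and for $N\ge1$ let
$$Te_f=\min\{r(f)/N,\,1\}\,e_f .$$
The diagonal entries of $T$ include $0$ and $1$, while every element of $\mathcal L$ has constant diagonal. Hence $\operatorname{dist}(T,\mathcal L)\ge1/2$.

For each $i$, define $T_iR_i^ke_f=R_i^kTe_f$, where $k\ge0$ and $f$ does not end in $i$. Then $T_i$ commutes with $R_i$. Appending a string of $i$'s adds at most one block, so $\|T-T_i\|\le1/N$. Consequently $\|(I-P)TP\|\le1/N$ whenever $P$ is the orthogonal projection onto some $\mathcal M_{i,t}$.

## 4. Open questions

Example 2 depends on the fact that only single letters are appended. We do not know what happens when all words are allowed. For a non-empty word $f$ and a complex number $\mu$ with $|\mu|<1$, let $P_{f,\mu}$ be the orthogonal projection onto the closure of $\mathcal F^2\otimes(e_f-\mu)$.

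**Problem 1.** *For $n\ge2$, is there a constant $K$ such that*
$$\operatorname{dist}(T,\mathcal L)\le K\sup_{f,\mu}\|(I-P_{f,\mu})TP_{f,\mu}\|$$
*for every $T\in B(\mathcal F^2)$?*

## References

[AKT] M. Anoussis, A. Katavolos and I. G. Todorov, *Operator algebras from the discrete Heisenberg semigroup*, arXiv:1001.2755.

[AP] A. Arias and G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory 23 (1995), 268–286; arXiv:math/9404209.

[B] H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998), 242–252.

[BK] R. T. Bickerton and E. T. A. Kakariadis, *Free multivariate w\*-semicrossed products: reflexivity and the bicommutant property*, arXiv:1701.02564.

[DP] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. (3) 78 (1999), 401–430.

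[HN] D. Hadwin and E. Nordgren, *Subalgebras of reflexive algebras*, J. Operator Theory 7 (1982), 3–23.

[K] D. W. Kribs, *Non-selfadjoint operator algebras generated by weighted shifts on Fock space*, arXiv:math/0309371.

[KP] D. W. Kribs and S. C. Power, *Free semigroupoid algebras*, arXiv:math/0309394.

[LS] A. I. Loginov and V. S. Shul'man, *Hereditary and intermediate reflexivity of W\*-algebras*, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 1260–1273.

[Po1] G. Popescu, *Von Neumann inequality for $(B(\mathcal H)^n)_1$*, Math. Scand. 68 (1991), 292–304.

[Po2] G. Popescu, *Multi-analytic operators on Fock spaces*, Math. Ann. 303 (1995), 31–46.

[S] D. Sarason, *Invariant subspaces and unstarred operator algebras*, Pacific J. Math. 17 (1966), 511–517.
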